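\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\p}{\mathfrak p}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\title{On the size of the set $AA+A$ in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite subset $A$ of a number field satisfies $|AA+A|\ge |A|^{2-o(1)}$, provided that the degree of the field and the number of primes in each denominator are $o(\log|A|)$. No condition is placed on the numerators, and the threshold for the degree is best possible. We also solve Balog's problem, up to constant factors, in every finitely generated ring of algebraic numbers: the least size of $AA+A$ with $|A|=N$ has order $N^2/(\log N)^r$, where $r$ is the rank of the unit group.
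\end{abstract}
\maketitle

\section{Introduction}

For finite subsets $A,B,C$ of a field, write
$$AB:=\{ab:a\in A,\ b\in B\},\qquad AB+C:=\{ab+c:a\in A,\ b\in B,\ c\in C\}.$$
The sum-product principle suggests that $AA+A$ should be large, since it involves both operations. Balog \cite{balog} conjectured that $|AA+A|\ge|A|^2$ for sets of positive reals. Roche-Newton, Ruzsa, Shen and Shkredov \cite{RRSS} refuted this with a set of rationals which saves a power of $\log\log|A|$, and they put forward the following weaker statement.

\begin{conjecture}\label{conj}
For every $\epsilon>0$ and every finite $A\subset\mathbb R$, we have $|AA+A|\gg_\epsilon|A|^{2-\epsilon}$.
\end{conjecture}

They also passed the Szemer\'edi--Trotter threshold, proving $|AA+A|\gg|A|^{3/2+c}$ for positive reals. The exponent has since been raised to $436/277-o(1)$ by Zhi \cite{zhi}.

Conjecture \ref{conj} is now known to be false as well. Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} disproved the sum-product conjecture over $\mathbb R$ using number fields of degree about $\log|A|$. Sets with $|AA+A|\le|A|^{2-c}$ were then found by Roche-Newton, Schildkraut and Warren \cite{RSW} and by Lavine \cite{lavine}. In the other direction, Shakan \cite{shakan} observed that $|AA+A|\ge|A|^2$ for sets of positive integers: if $a$ is the largest element, then the elements of $A$ are distinct modulo $a$.

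It is natural to ask what separates these two behaviours. Our first result shows that a power saving can only come from a logarithmic number of places. Let $A$ be a finite subset of a number field $K$. We call a prime ideal $\p$ \emph{$\theta$-popular} if $\ord_\p(a)<0$ for at least $\theta|A|$ elements $a\in A$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $K$ be a number field, let $A\subset K$ have $N\ge2$ elements, and let $0<\theta<1$. Let $s$ be the sum of $[K:\mathbb Q]$ and the number of $\theta$-popular primes. Then, for some $a\in A$,
$$|AA+A|\ge|aA+A|\ge N^{2-C/\log(1/\theta)}\left(2+\frac{\log N}{s}\right)^{-Cs}.$$
\end{theorem}

Taking $\theta=2^{-2C/\epsilon}$, and noting that $y\log(2+1/y)\to0$ as $y\to0$, we obtain a necessary condition for a counterexample.

\begin{cor}\label{cor}
For every $\epsilon>0$ there is $c>0$ such that the following holds. If $A\subset K$ and $|AA+A|\le|A|^{2-\epsilon}$, then either $[K:\mathbb Q]\ge c\log|A|$, or there are at least $c\log|A|$ primes, each of which divides the denominators of at least $c|A|$ elements of $A$.
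\end{cor}

If every denominator has at most $k$ distinct prime factors, then at most $k/\theta$ primes are $\theta$-popular. So $|AA+A|\ge|A|^{2-o(1)}$ whenever $[K:\mathbb Q]+k=o(\log|A|)$. This covers all sets of integers from fields of degree $o(\log|A|)$. It also covers all sets of rationals with denominators at most $|A|^{o(\log\log|A|)}$, whatever their numerators may be. We check in Section \ref{sec:remarks} that the dependence on the degree in Theorem \ref{thm:main} is optimal, apart from the value of $C$.

Inside a fixed ring we can find the correct order of magnitude.

\begin{theorem}\label{thm:order}
Let $R$ be a finitely generated ring of algebraic numbers, and let $r$ be the rank of its group of units. Then, for $N\ge2$,
$$\min_{A\subset R,\ |A|=N}|AA+A|\approx\frac{N^2}{(\log N)^r},$$
where the implied constants depend only on $R$.
\end{theorem}

Thus Balog's original conjecture holds in $R$ up to a constant factor precisely when $R$ has finitely many units. In $\mathbb Z[1/2]$ and in $\mathbb Z[\sqrt2]$ the answer is $N^2/\log N$.

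Two things are not achieved here. We do not prove Conjecture \ref{conj} for all sets of rationals, since the second alternative of Corollary \ref{cor} remains open over $\mathbb Q$. Nor do we improve the exponent for arbitrary sets of reals.

Both lower bounds grow out of Shakan's argument. Sorting a set by valuations goes back to Chang \cite{chang} and Bourgain and Chang \cite{BC}; see also \cite{PZ}. Nested partitions at all places were combined with the product formula in the proof of the weak pinned distance theorem \cite{pinned}. Sum-product estimates for sets with few prime factors appear in \cite{HRSZ} and, over a fixed number field, in \cite{ZZW}; in those papers the numerators are restricted too. All our examples are variants of the constructions in \cite{BSSZ} and \cite{RSW}.

\subsection{Notation and preliminary results}

We write $X\ll Y$ or $Y\gg X$ if $X\le CY$ for a constant $C$, and $X\approx Y$ if $X\ll Y\ll X$. Constants are absolute unless we say otherwise. Logarithms are taken to base $2$.

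Let $K$ have degree $d$ and ring of integers $\OO_K$. At a finite place put $\|x\|_\p=(\mathrm N\p)^{-\ord_\p(x)}$. At an infinite place $v$, given by an embedding $\sigma_v$, put $\|x\|_v=|\sigma_v(x)|^{d_v}$, where $d_v=1$ if $v$ is real and $d_v=2$ otherwise. The product formula states that $\prod_v\|x\|_v=1$ for $x\ne0$.

For each place $v$ we define the \emph{level} $J_v(x)$ of a non-zero $x$, and the \emph{cell} $\Delta_{v,j}(x)$ of any $x$ at depth $j\in\mathbb Z$.
\begin{itemize}
\item If $v=\p$ is finite, then $J_v(x)=\ord_\p(x)$ and $\Delta_{v,j}(x)=\{y:\ord_\p(y-x)\ge j\}$.
\item If $v$ is infinite, then $J_v(x)$ is the integer $J$ with $2^{-J-1}\le|\sigma_v(x)|<2^{-J}$, and $\Delta_{v,j}(x)$ is the half-open dyadic square of side $2^{-j}$ containing $\sigma_v(x)$.
\end{itemize}
In both cases a cell determines the cells of smaller depth which contain it.

All random variables take finitely many values, and $H$ denotes Shannon entropy. We use the chain rule, the bound $H(X)\le\log|\operatorname{supp}X|$, and the fact that conditioning does not increase entropy. Comparison with the geometric distribution shows that a non-negative integer variable $\Lambda$ satisfies
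\begin{equation}\label{geom}
H(\Lambda)\le\log(1+\mathbb E\Lambda)+\log e.
\end{equation}
The binary entropy function $h$ satisfies $x\log(1/x)\le h(x)\le2\sqrt x$.

\subsection{Sketch of the proof of Theorem \ref{thm:main}}

Suppose that $ab+c=ab'+c'$, so that $c'-c=a(b-b')$. Over $\mathbb Z$, with $a$ maximal, the left side is too small to be a non-zero multiple of $a$. In general this argument meets two obstacles.

The first is that $c$ and $c'$ may have different sizes at some places, so that their difference is much larger than either of them. We therefore attach to $c$ a label recording its size at the infinite and popular places, together with the other primes in its denominator. The point is that $ab+c$ almost determines this label. For the size of $c$ to be hidden at a place, $ab$ must branch on many scales there, and the total amount of branching is limited by the entropy of $ab$. As for an unpopular prime in the denominator of $c$, it usually survives in the sum.

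The second obstacle is that $b-b'$ has a denominator, which may cancel part of the numerator of $a$. We show that, on a positive proportion of the triples $(a,b,c)$, this loss is repaid by the numerator of $b-b'$. That numerator picks up most of the denominator of $a$, and also the common factors of $b$ and $b'$. A division into three cases shows that one of these two sources is always sufficient.

\section{Proof of main theorem}

\subsection{Recovering the size of a summand}

\begin{lemma}\label{lem:levels}
Let $X$ and $Y$ be independent random elements of $K$, with $Y\ne0$, and let $W$ be a set of $w\ge1$ places. Then
$$H\big((J_v(Y))_{v\in W}\,\big|\,X+Y\big)\le w\log\left(1+\frac{H(X)}{w}\right)+8w.$$
\end{lemma}

\begin{proof}
Fix $v\in W$, and write $J=J_v(Y)$ and $\Delta_j=\Delta_{v,j}(X)$. The function $\phi(j)=H(\Delta_j)$ is non-decreasing and at most $H(X)$. Put $\Lambda=\lfloor\phi(J)\rfloor$ and $L=\mathbb E\Lambda$.

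Condition on $\Lambda=\lambda$. This event depends only on $Y$, so it does not change the law of $X$. Let $j_-$ and $j_+$ be the least and greatest values which $J$ can then take. We have
$$\lambda\le\phi(j_-)\le\phi(j_+)<\lambda+1.$$
Given $X+Y$, we recover $J$ in three steps.

First, $\Delta_{j_-}$ has at most $9$ possible values. At a finite place it is the cell of $X+Y$, because $\ord_\p(Y)\ge j_-$. At an infinite place it is that cell or one of its eight neighbours, because $|\sigma_v(Y)|<2^{-j_-}$.

Second, $H(\Delta_{j_+}\mid\Delta_{j_-})=\phi(j_+)-\phi(j_-)<1$.

Third, $X+Y$ and $\Delta_{j_+}$ leave at most $3$ values for $J$. At a finite place they determine the cell of $Y$ at depth $j_+$, and hence $J$, since $J\le j_+$. At an infinite place they confine $\sigma_v(Y)$ to a square of side $2^{-j_+}$, while $|\sigma_v(Y)|\ge2^{-j_+-1}$. So $|\sigma_v(Y)|$ is known up to a factor $1+2\sqrt2<4$.

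Now let $\Omega=(J,\Delta_{j_+})$, where $j_+$ is regarded as a function of $\Lambda$. The three steps and \eqref{geom} give
\begin{equation}\label{oneplace}
H(\Omega\mid X+Y)\le H(\Lambda)+\log9+1+\log3\le\log(1+L)+8.
\end{equation}
Conditionally on $\Omega$ the variables $X$ and $Y$ are still independent, and
$$H(X\mid\Omega)=H(X)-\mathbb E\,\phi(j_+)\le H(X)-L.$$
In particular $L\le H(X)$, so \eqref{oneplace} proves the lemma for $w=1$.

For $w>1$, apply the lemma inductively to the places of $W\setminus\{v\}$, conditionally on each value of $\Omega$. By \eqref{oneplace} and Jensen's inequality, the entropy to be estimated is at most
$$\log(1+L)+(w-1)\log\left(1+\frac{H(X)-L}{w-1}\right)+8w.$$
The concavity of the logarithm now gives the result.
\end{proof}

\subsection{Recovering the unpopular primes}

\begin{lemma}\label{lem:sparse}
Let $0<\eta<1$. Let $U$ and $V$ be independent random subsets of a finite set, each of which contains any given point with probability at most $\eta$. Let $W$ be a random set with $U\triangle V\subset W\subset U\cup V$. Then
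$$H(U,V\mid W)\le\frac{6}{\log(1/\eta)}\big(H(U)+H(V)\big).$$
\end{lemma}

\begin{proof}
Order the ground set, and let $U_i,V_i,W_i$ be the indicators of the $i$th point. Put
$$\alpha_i=\mathbb P(U_i=1\mid U_1,\dots,U_{i-1}),\qquad\beta_i=\mathbb P(V_i=1\mid V_1,\dots,V_{i-1}).$$
These two variables are independent and have mean at most $\eta$. Also $H(U)=\sum_i\mathbb E h(\alpha_i)$ and $H(V)=\sum_i\mathbb E h(\beta_i)$.

Fix the values of $U_j$ and $V_j$ for all $j<i$, and let $e_i$ be the entropy of $(U_i,V_i)$ given $W_i$ under this conditioning. By the chain rule, $H(U,V\mid W)\le\sum_i\mathbb Ee_i$. We drop the index from $\alpha_i$ and $\beta_i$, and estimate $e_i$ in two ways.

Reveal first whether $U_i=V_i=1$. If not, then $W_i=U_i+V_i$, and one further bit is needed only when $W_i=1$. Hence
$$e_i\le h(\alpha\beta)+\alpha+\beta\le2(\alpha+\beta).$$
When $\alpha,\beta\le\sqrt\eta$, this is at most $4(h(\alpha)+h(\beta))/\log(1/\eta)$.

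Alternatively, reveal $V_i$ first. If $V_i=0$ then $U_i=W_i$, and so $e_i\le h(\beta)+\beta h(\alpha)$. We use this on the event $\alpha>\sqrt\eta$, which has probability at most $\sqrt\eta$. By independence, that event contributes at most $\sqrt\eta\,\mathbb Eh(\beta)+\eta\,\mathbb Eh(\alpha)$ to $\mathbb Ee_i$. The event $\beta>\sqrt\eta$ is treated symmetrically. Altogether,
$$\mathbb Ee_i\le\left(\frac4{\log(1/\eta)}+\sqrt\eta+\eta\right)\big(\mathbb Eh(\alpha)+\mathbb Eh(\beta)\big).$$
Since $(\sqrt\eta+\eta)\log(1/\eta)\le2$, summing over $i$ finishes the proof.
\end{proof}

\subsection{Numerators, denominators and labels}

We now begin the proof of Theorem \ref{thm:main}. We may assume that $N\ge100$ and $\theta\le10^{-12}$, as otherwise the claimed bound is at most $1$ once $C$ is large enough.

Let $S$ consist of the infinite places and the $\theta$-popular primes, so that $|S|\le s$. Consider the pairs $(\p,t)$ with $\p\notin S$ and $t$ a positive integer. Let $\mu$ be the measure which gives such a pair the weight $\log\mathrm N\p$. For $x\ne0$, define
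\begin{align*}
Z(x)&=\{(\p,t):\ord_\p(x)\ge t\},& \mathcal R(x)&=\{\p\notin S:\ord_\p(x)<0\},\\
P(x)&=\{(\p,t):\ord_\p(x)\le-t\},& Q(x)&=\{(\p,t):\p\in\mathcal R(x)\},
\end{align*}
and put $\mathcal R(0)=\emptyset$. Thus $Z(x)$ and $P(x)$ encode the numerator and denominator of $x$ away from $S$, and $P(x)\subset Q(x)$. Write $\rho(x)=\mu(P(x))$ and $\nu(x)=\mu(Z(x))-\mu(P(x))$. Then $\nu(xy)=\nu(x)+\nu(y)$, and the product formula gives
\begin{equation}\label{nu}
\nu(x)=\sum_{v\in S}\log\|x\|_v.
\end{equation}

Order the non-zero elements of $A$ by $\nu$ and cut the list in half. This gives sets $D$ and $A_+$, each with at least $(N-2)/2$ elements, such that
\begin{equation}\label{median}
\nu(a)\ge\nu(c)\qquad\text{for all }a\in A_+,\ c\in D.
\end{equation}
The \emph{label} $\ell(c)$ of an element $c\in D$ consists of
\begin{itemize}
\item the set $\mathcal R(c)$;
\item the levels $J_v(c)$ for all $v\in S$;
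\item the cells $\Delta_{v,J_v(c)+2}(c)$ for all infinite $v$.
\end{itemize}
Finally, set
$$E(a,b,c)=\mu\big(P(b)\cap(Z(a)\cup Q(c))\big)\le\rho(b).$$

Two distinct triples $(a,b,c)$ and $(a,b',c')$ in $A_+\times A_+\times D$, with the same first entry, are said to \emph{collide} if $ab+c=ab'+c'$ and $\ell(c)=\ell(c')$. Note that in this case $b\ne b'$ and $c\ne c'$.

\begin{lemma}\label{lem:collide}
If $(a,b,c)$ and $(a,b',c')$ collide, then
\begin{equation}\label{key}
\max\big\{\mu(Z(b)\cap Z(b')),\ \mu(P(a)\setminus Q(c))\big\}<E(a,b,c)+E(a,b',c').
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta=b-b'$, so that $a\delta=c'-c$. At a finite place of $S$ the elements $c$ and $c'$ have the same level, whence $\|c'-c\|_v\le\|c\|_v$. At an infinite place, with $J=J_v(c)$, we have
$$|\sigma_v(c'-c)|\le\sqrt2\cdot2^{-J-2}<|\sigma_v(c)|.$$
It follows from \eqref{nu} and \eqref{median} that $\nu(a\delta)<\nu(c)\le\nu(a)$. Therefore
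\begin{equation}\label{negative}
\mu(Z(\delta))<\mu(P(\delta)).
\end{equation}

The ultrametric inequality gives $Z(b)\cap Z(b')\subset Z(\delta)$ and $P(\delta)\subset P(b)\cup P(b')$. Next, suppose that $\p\notin S$ and $\p\notin\mathcal R(c)=\mathcal R(c')$. Then $c'-c$ is integral at $\p$, and so $\ord_\p(\delta)\ge-\ord_\p(a)$. This shows that
$$P(a)\setminus Q(c)\subset Z(\delta)\qquad\text{and}\qquad P(\delta)\subset Z(a)\cup Q(c).$$
Since $Q(c)=Q(c')$, the left side of \eqref{key} is at most $\mu(Z(\delta))$ and the right side is at least $\mu(P(\delta))$. Now apply \eqref{negative}.
\end{proof}

The next three subsections prove the following statement.

\begin{lemma}\label{lem:good}
There are sets $A',B\subset A_+$, each with at least $N/1400$ elements, and a set $\G$ containing at least half of $A'\times B\times D$, such that the map
$$(a,b,c)\mapsto(a,\ ab+c,\ \ell(c))$$
is at most $80000$-to-one on $\G$.
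\end{lemma}

Put $\theta_1=1400\theta$. If $x$ is uniform on a set of at least $N/1400$ non-zero elements of $A$, then the definition of $S$ gives
\begin{equation}\label{rare}
\mathbb P(\p\in\mathcal R(x))\le\theta_1\qquad\text{for every }\p\notin S.
\end{equation}
In particular, if $a$ is fixed and $c$ is uniform on $D$, then $\mu(P(a)\cap Q(c))$ has mean at most $\theta_1\rho(a)$. By Markov's inequality, the condition
\begin{equation}\label{good1}
\mu(P(a)\setminus Q(c))\ge\rho(a)/2
\end{equation}
fails with probability at most $2\theta_1$.

Order $A_+$ by increasing $\rho$, and cut it into three consecutive parts $A_1,A_2,A_3$, each with at least $N/7$ elements. Let $\lambda$ be the largest value of $\rho$ on $A_1$.

\subsection{The case when the denominators vary in size}

Suppose that $\rho\ge4\lambda$ throughout $A_3$. Take $A'=A_3$ and $B=A_1$, and let $\G$ consist of the triples satisfying \eqref{good1}. For two triples of $\G$, the left side of \eqref{key} is at least $2\lambda$, while the right side is at most $\rho(b)+\rho(b')\le2\lambda$. So $\G$ contains no collisions, and Lemma \ref{lem:good} holds.

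We may therefore assume that $\rho<4\lambda$ somewhere on $A_3$. Then $\lambda>0$ and
\begin{equation}\label{flat}
\lambda\le\rho(x)<4\lambda\qquad\text{for all }x\in A_2.
\end{equation}
Let $\Pi$ be the set of pairs $(\p,t)$ which belong to $Z(x)$ for at least $|A_2|/100$ elements $x\in A_2$.

\subsection{The case when the numerators have little in common}

Suppose that $\mu(\Pi)\le10^6\lambda$. Take $A'=B=A_2$, and choose $a,b,c$ independently and uniformly from $A',B,D$. The set whose measure is $E(a,b,c)$ is covered by
$$P(b)\cap\Pi,\qquad(P(b)\setminus\Pi)\cap Z(a),\qquad P(b)\cap Q(c).$$
We average these over $b$, $a$ and $c$ respectively. By \eqref{rare}, \eqref{flat} and the definition of $\Pi$,
$$\mathbb E\,E(a,b,c)\le10^6\theta_1\lambda+\frac{4\lambda}{100}+4\theta_1\lambda\le\frac\lambda{20}.$$
Let $\G$ consist of the triples which satisfy \eqref{good1} and have $E(a,b,c)\le\lambda/4$. Its density is at least $1-2\theta_1-1/5>1/2$. For two triples of $\G$, the left side of \eqref{key} is at least $\lambda/2$ and the right side is at most $\lambda/2$. Once again there are no collisions.

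\subsection{The case when the numerators have much in common}

Suppose finally that $\mu(\Pi)>10^6\lambda$. The average of $\mu(Z(x)\cap\Pi)$ over $x\in A_2$ is at least $\mu(\Pi)/100$. Hence the set
$$B=\{x\in A_2:\mu(Z(x)\cap\Pi)\ge\mu(\Pi)/200\}$$
has at least $|A_2|/200\ge N/1400$ elements. Take $A'=A_2$ and $\G=A'\times B\times D$.

Let $k=80000$, and suppose that $k$ triples $(a,b_i,c_i)\in\G$ collide in pairs. Write $Z_i=Z(b_i)\cap\Pi$. The Cauchy--Schwarz inequality gives
$$\sum_{i\ne j}\mu(Z_i\cap Z_j)\ge\frac{\big(\sum_i\mu(Z_i)\big)^2}{\mu(\Pi)}-k\mu(\Pi)\ge\frac{k^2\mu(\Pi)}{80000}.$$
So $\mu(Z(b_i)\cap Z(b_j))>8\lambda$ for some $i\ne j$. But the right side of \eqref{key} is less than $8\lambda$, by \eqref{flat}. This contradiction completes the proof of Lemma \ref{lem:good}.

\subsection{Concluding the proof}

Let $A',B,\G$ be given by Lemma \ref{lem:good}, and choose $a,b,c$ independently and uniformly from $A',B,D$. We bound the entropy of $\ell(c)$ given $ab+c$, one part of the label at a time.

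Apply Lemma \ref{lem:sparse} with $U=\mathcal R(ab)$, $V=\mathcal R(c)$ and $W=\mathcal R(ab+c)$. The required inclusions follow from the ultrametric inequality. Since $U\subset\mathcal R(a)\cup\mathcal R(b)$, we know from \eqref{rare} that every prime lies in $U$ with probability at most $2\theta_1\le\sqrt\theta$, and the same is true of $V$. As $H(U)+H(V)\le3\log N$, we obtain
$$H(\mathcal R(c)\mid ab+c)\le\frac{36\log N}{\log(1/\theta)}.$$
For the levels, apply Lemma \ref{lem:levels} with $X=ab$, $Y=c$ and the places of $S$. Here $H(X)\le2\log N$, and the bound in that lemma increases with $w$. Once $J_v(c)$ is known at an infinite place, the cell $\Delta_{v,J_v(c)+2}(c)$ has at most $2^6$ possible values. Therefore
$$H(\ell(c)\mid ab+c)\le F:=s\log\left(1+\frac{2\log N}{s}\right)+14s+\frac{36\log N}{\log(1/\theta)}.$$

Call a label \emph{likely for $y$} if its conditional probability given $ab+c=y$ is at least $2^{-4F}$. Each $y$ has at most $2^{4F}$ likely labels. By Markov's inequality, $\ell(c)$ is likely for $ab+c$ with probability at least $3/4$. So at least a quarter of all triples have this property and also lie in $\G$. Counting them by means of Lemma \ref{lem:good}, we find that
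$$\frac14|A'||B||D|\le80000\cdot2^{4F}\sum_{a\in A'}|aA+A|.$$
Hence some $a\in A'$ satisfies
$$|aA+A|\gg N^{2-144/\log(1/\theta)}\,2^{-56s}\left(1+\frac{2\log N}{s}\right)^{-4s}.$$
Since $s\ge1$, the implied constant can be absorbed into $C$. This proves Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:order}}

For a finite set $S$ of places containing the infinite ones, let $\OO_S$ be the ring of elements of $K$ which are integral outside $S$. Write $\mathrm N_S(x)=\prod_{v\in S}\|x\|_v$. By the product formula, $\mathrm N_S(x)\ge1$ for every non-zero $x\in\OO_S$.

Let $K$ be the field of fractions of $R$, and let $S$ consist of the infinite places and the primes at which some generator of $R$ is not integral. A ring lying between $\OO_K$ and $K$ is the intersection of the localisations of $\OO_K$ which contain it. So the ring generated by $\OO_K$ and $R$ is $\OO_S$. The group $R\cap\OO_K$ has finite index $f$ in $\OO_K$, and therefore
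$$f\OO_S\subset R\subset\OO_S.$$
Every unit of $\OO_S$ which is congruent to $1$ modulo $f$ is a unit of $R$. Hence $R^\times$ has finite index in $\OO_S^\times$, and Dirichlet's theorem gives $r=|S|-1$.

\subsection{The lower bound}

We prove a more general statement, with explicit constants.

\begin{theorem}\label{thm:AB}
Let $A,B\subset\OO_S$ be finite and non-empty, with $0\notin A$, and let $r=|S|-1$. If $a\in A$ maximises $\mathrm N_S(a)$, then
$$|aB+A|\ge2^{-8(d+r)}|A||B|\left(1+\frac{\log|B|}{r}\right)^{-r},$$
where the last factor is read as $1$ if $r=0$.
\end{theorem}

\begin{proof}
Fix an infinite place $v_0$ and put $W=S\setminus\{v_0\}$. We claim that at most $2^{8d}$ pairs $(b,c)\in B\times A$ can share the same value of $ab+c$ and the same levels $J_v(c)$ for all $v\in W$.

For $v\in W$, the level provides a number $M_v$ such that $\|c\|_v=M_v$ if $v$ is finite, and $2^{-d_v}M_v\le\|c\|_v\le M_v$ if $v$ is infinite. Since $\mathrm N_S(c)\le\mathrm N_S(a)$, we also have
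$$\|c\|_{v_0}\le M_{v_0}:=2^d\,\mathrm N_S(a)\prod_{v\in W}M_v^{-1}.$$
Thus, at each infinite place, $\sigma_v(c)$ lies in the disc of radius $M_v^{1/d_v}$ about the origin. Cover this disc by $144$ squares, each of diameter at most a quarter of the radius.

If there were more than $2^{8d}$ pairs, then two of them, $(b,c)$ and $(b',c')$, would use the same square at every infinite place. This would give
$$\mathrm N_S(c'-c)\le4^{-d}\prod_{v\in S}M_v<\mathrm N_S(a).$$
That is impossible, because $c'-c=a(b-b')$ and $b-b'$ is a non-zero element of $\OO_S$. The claim follows.

Now choose $b\in B$ and $c\in A$ independently and uniformly. By the claim and Lemma \ref{lem:levels}, applied with $X=ab$ and $Y=c$,
$$H(b,c\mid ab+c)\le r\log\left(1+\frac{\log|B|}{r}\right)+8r+8d.$$
It remains to note that $\log|aB+A|\ge H(ab+c)=\log(|A||B|)-H(b,c\mid ab+c)$.
\end{proof}

Applying this to the non-zero elements of a set $A\subset R$, with $B=A$, gives the lower bound in Theorem \ref{thm:order}.

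\subsection{The construction}\label{sec:construction}

In this subsection constants may depend on $R$. Fix multiplicatively independent units $u_1,\dots,u_r$ of $\OO_S$. Fix also a unit $\pi$ of $\OO_S$ which lies in $\OO_K$ and is divisible by every prime in $S$. It exists because the class group is finite, and we take $\pi=1$ if $S$ contains no primes. For a positive integer $L$, put
$$G=\{u_1^{e_1}\cdots u_r^{e_r}:0\le e_i<L\}.$$
There are positive integers $k,k'\ll1$ such that, with $q=\pi^{kL}$, every number $qg_3/(g_1g_2)$ with $g_i\in G$ is an algebraic integer whose conjugates have modulus at most $2^{k'L}$.

Let $X$ be large, take $L=\lfloor(\log X)/k'\rfloor$, and define
$$T=\{t\in\OO_K:t\equiv1\ (\mathrm{mod}\ \pi),\ |\sigma(t)-X|\le X/4\text{ for every embedding }\sigma\}.$$
Counting lattice points in a dilate of a fixed convex body gives $|T|\approx X^d$.

Suppose that $t,t'\in T$ and that $u=t/t'$ is a unit of $\OO_S$. Both $t$ and $t'$ are coprime to the primes in $S$, so $u\in\OO_K$. All conjugates of the algebraic integer $u-1$ have modulus at most $2/3$, and hence $u=1$. It follows that the set
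$$A=fq^{-1}GT\subset f\OO_S\subset R$$
has exactly $|G||T|\approx L^rX^d$ elements. Every element of $AA+A$ can be written as
\begin{equation}\label{bracket}
fq^{-2}g_1g_2\left(ft_1t_2+\frac{qg_3}{g_1g_2}\,t_3\right),\qquad g_i\in G,\ t_i\in T.
\end{equation}
The bracket is an algebraic integer whose conjugates all have modulus $O(X^2)$, so it takes $O(X^{2d})$ values. As $|GG|\le(2L)^r$ and $L^r\approx(\log|A|)^r$, we conclude that
$$|AA+A|\ll L^rX^{2d}\approx\frac{|A|^2}{(\log|A|)^r}.$$
Given $N$, choose $X$ so that $N\le|A|\ll N$, and pass to a subset of size $N$. This proves Theorem \ref{thm:order}.\qed

\section{Remarks on the sharpness of Theorem \ref{thm:main}}\label{sec:remarks}

\subsection{Fields of large degree}

The construction of \cite{BSSZ,RSW} shows that the last factor in Theorem \ref{thm:main} has the correct shape. We include the calculation in order to display its dependence on the degree.

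There is a constant $D_0$ for which there exist totally real fields of arbitrarily large degree $d\ge2$ whose discriminant and regulator are both at most $D_0^d$. The bound for the discriminant comes from class field towers \cite{martinet}, and the bound for the regulator then follows from the class number formula; see \cite{BSSZ}. We also use van der Corput's theorem: a symmetric convex body of volume $V$ in $\mathbb R^n$ contains at least $V/(2^n\det\Gamma)$ points of any lattice $\Gamma$.

Let $G$ be the set of units all of whose conjugates have modulus between $e^{-Y}$ and $e^Y$. Central hyperplane sections of the unit cube have volume at least $1$ \cite{vaaler}, and so $|G|\ge Y^{d-1}/(\sqrt d\,D_0^d)$. Covering the doubled body by translates gives $|GG|\le5^d|G|$.

Put $X=\lceil e^{3Y}\rceil$, and define $T$ as in Section \ref{sec:construction} with $\pi=1$. Then $|T|\ge(X/4D_0)^d$, and $A=GT$ has $|G||T|$ elements. Use \eqref{bracket} with $f=q=1$. The conjugates of the bracket have modulus at most $3X^2$. Distinct integers differ by at least $1$ in some embedding, so the bracket takes at most $(7X^2)^d$ values. For $Y$ larger than an absolute constant, this yields
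$$|AA+A|\le\frac{(560D_0^2)^d}{|G|}\,|A|^2\le Y^{-d/4}|A|^2,\qquad\log|A|\approx dY.$$
No prime is popular for $A$, so $s=d$, and $|AA+A|\le|A|^2(2+(\log|A|)/s)^{-cs}$ for an absolute $c>0$. With $Y$ fixed, this is a power saving in degree $d\approx\log|A|$.

\subsection{Sets of rationals}

Over $\mathbb Q$, each popular prime can save a constant factor. Let $q$ be the product of the first $k$ primes, let $G$ be the set of its positive divisors, and let $T$ be the set of integers in $[1,q^3]$ coprime to $q$. The set $A=q^{-2}GT$ has $2^k\varphi(q)q^2$ elements. As in \eqref{bracket}, each element of $q^4(AA+A)$ is an element of $GG$ multiplied by a positive integer not exceeding $2q^6$. Hence
$$|AA+A|\le2\left(\frac34\right)^k\left(\frac q{\varphi(q)}\right)^2|A|^2\le|A|^{2-c/\log\log|A|}$$
for large $k$. In this example $k\approx\log|A|/\log\log|A|$. By Corollary \ref{cor}, a rational counterexample to Conjecture \ref{conj} would need $\gg\log|A|$ popular primes. We do not know whether one exists.

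\end{document}
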